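\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.1cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\Proof{\medskip\noindent{\it Proof --- }}
\def\qed{\hfill\rule{2mm}{2mm}\medskip}
\def\R{\mathbb R}\def\Cx{\mathbb C}
\def\la{\lambda}\def\al{\alpha}\def\sg{\sigma}\def\vs{\varsigma}\def\eps{\varepsilon}
\def\ee{\mathrm e}\def\dd{\mathrm d}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cX{\mathcal X}
\def\cR{\mathcal R}\def\cC{\mathcal C}\def\cG{\mathcal G}\def\fm{\mathfrak m}
\def\tr{\operatorname{tr}}\def\adj{\operatorname{adj}}\def\diag{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Large-$x$ analysis of $c$-shifted Fredholm determinants:\\[2mm] sharp hypotheses and sharp remainders}
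\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Its and Kozlowski computed the large-$x$ limit of the ratio of the Fredholm determinants of the $c$-shifted and the generalised sine kernels, for a holomorphic symbol $1+F$ that avoids the half-line $(-\infty,0]$. We prove that, for an arbitrary integrable $F\ge -1$, the ratio has a non-zero limit if and only if $\ln(1+F)$ is integrable, and that their formula then gives the limit. The formula extends to complex, locally sectorial symbols. For continuous symbols it needs only a condition at the two endpoints, beyond which it fails generically. For holomorphic symbols we allow arbitrary winding and find the leading corrections. At $F=-1$ the ratio decays like $\exp(-C\sqrt x)$, and we compute $C$.
\end{abstract}

\section{Introduction}

A kernel $(\la-\mu)^{-1}\sum_j e_j(\la)f_j(\mu)$ whose numerator vanishes on the diagonal is called integrable. When the sum is finite, its Fredholm determinant is encoded in a matrix Riemann--Hilbert problem \cite{IIKS}, and a large parameter can be handled by the Deift--Zhou method \cite{DZ}. Interacting quantum integrable models lead to kernels in which the sum becomes an integral, and the Riemann--Hilbert problem is then operator valued. The basic example is the $c$-shifted kernel on $J=[a,b]$,
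\begin{equation}
V(\la,\mu)=\frac{cF(\la)}{2\pi(\la-\mu)}\Big\{\frac{\ee^{\frac{ix}2[p(\la)-p(\mu)]}}{\la-\mu+ic}+\frac{\ee^{\frac{ix}2[p(\mu)-p(\la)]}}{\la-\mu-ic}\Big\},\qquad c>0 .
\end{equation}
One compares it with the generalised sine kernel $V_0$, which was analysed in \cite{KKMST}:
\begin{equation}
V_0(\la,\mu)=F(\la)\,\frac{\sin\big(\frac x2[p(\la)-p(\mu)]\big)}{\pi(\la-\mu)},\qquad\qquad \cR_x=\frac{\det[I+V]}{\det[I+V_0]} .
\end{equation}

Let $\Gamma_J$ be a counterclockwise loop around $J$ in the strip $|\Im\la|<c/2$. If $\al$ is holomorphic and zero-free outside $J$, with $\al(\infty)=1$, set
\begin{equation}\label{C}
\cC[\al]={\det}_{\Gamma_J}[I+U_+]\cdot{\det}_{\Gamma_J}[I+U_-],\qquad
U_\pm(\la,\mu)=\frac{\big[\al(\mu\mp ic)/\al(\la)\big]^{\pm1}}{2i\pi(\la-\mu\pm ic)} .
\end{equation}
For $F$ and $p$ holomorphic near $J$, with $p'>0$ on $J$, Its and Kozlowski proved that
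\begin{equation}\label{IK}
\lim_{x\to+\infty}\cR_x=\cC[\al],\qquad\text{where}\quad \al(\la)=\exp\Big\{\int_a^b\frac{\ln[1+F(\mu)]}{\la-\mu}\,\frac{\dd\mu}{2i\pi}\Big\}.
\end{equation}
They did so first for $|F|<1$, with a remainder $O(1/x)$, by factorising the determinant \cite{IK1}; see also \cite[Chapter 4]{Ko}. They then treated $|\arg(1+F)|<\pi$, with a remainder $o(1)$, through the operator valued problem \cite{IK2}.\footnote{The kernels \eqref{C} are those of \cite{IK1} and of \cite[Proposition 5.1]{IK2}. In the statement of \cite[Theorem 1.1]{IK2}, $\al$ should read $\al^{-1}$ in $U_+$.} Related determinants on the whole line are studied in \cite{Sl,GKM}, and a finite-temperature sine kernel in \cite{Xu}. We know of no later improvement of \eqref{IK}.

Both proofs deform contours and divide by $1+F$, although the right-hand side of \eqref{IK} makes sense as soon as $\ln(1+F)$ is integrable. In this paper we determine how far the formula extends and what replaces it beyond that range. There are two main ingredients.
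\begin{itemize}
\item We express $\cR_x$ through a variational problem in $L^2(\R,\dd\la/|1+F|)$. The non-linearity of $p$ then enters only through a small Hankel operator that does not depend on $F$. This allows $1+F$ to vanish and to be unbounded.
\item For holomorphic data, we remove the two non-small entries of the local parametrices by a rational matrix, and compute its effect on $\cR_x$ exactly.
\end{itemize}

Throughout, $p$ is real with $p'>0$ on $J$, and one of the following holds:
\begin{itemize}
\item[(A)] $F\in L^1(J)$ and $p\in C^3(J)$;
\item[(B)] $F\in L^\infty(J)$ and $p\in C^1(J)$.
\end{itemize}
The determinants are defined by their Fredholm series. We extend $F$ by zero to $\R$ and put $w=1+F$. We call $w$ \emph{locally sectorial} if $w=|w|\ee^{i\theta}$, where $\theta$ is real, measurable, zero outside $J$, and
\begin{equation}\label{sect}
\|\theta-\theta_0\|_{L^\infty(\R)}<\pi/2\qquad\text{for some real }\theta_0\in C_c(\R).
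\end{equation}
In that case we use $\ln w=\ln|w|+i\theta$ in \eqref{IK}.

\begin{theorem}\label{T1}
{\rm(i)} If $w$ is locally sectorial and $\ln|w|\in L^1(J)$, then $\det[I+V_0]\ne0$ for large $x$ and $\cR_x\to\cC[\al]$.

{\rm(ii)} If $F$ is real and $F\ge-1$, then $\det[I+V_0]\neq0$ for large $x$ and
\[
\lim_{x\to+\infty}\cR_x=\begin{cases}\cC[\al]>0&\text{if }\ \ln(1+F)\in L^1(J),\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

If $w$ is continuous and zero-free on $J$, then \eqref{sect} holds whenever some continuous argument satisfies
\begin{equation}\label{ends}
|\theta(a)|<\pi\quad\text{and}\quad|\theta(b)|<\pi ,
\end{equation}
whatever its values inside $J$. Hence (i) contains the theorem of \cite{IK2}. Up to the case of equality, \eqref{ends} is the exact range for continuous symbols, in the following sense.

\begin{theorem}\label{T2}
Let $p$ be holomorphic near $J$. Consider the open set of $F\in C(J)$ such that $1+F$ has no zeros and every continuous argument satisfies $\max(|\theta(a)|,|\theta(b)|)>\pi$. In this set, the functions $F$ for which $\det[I+V]=O(\det[I+V_0])$ as $x\to+\infty$ form a meagre subset.
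\end{theorem}

For holomorphic data one can go past \eqref{ends}. Let $\nu=-\ln(1+F)/2i\pi$ be a continuous branch on $J$, and write $\nu_\vs=\nu(\vs)$ for $\vs\in\{a,b\}$. Choose the branch so that $\kappa=\Re(\nu_a+\nu_b)$ lies in $[-1,1]$. Conjugating $F$ conjugates $\cR_x$ and changes the sign of $\kappa$, so we may assume $0\le\kappa\le1$. Define $\al$ by \eqref{IK} with this branch, put $L=b-a$, and set
\[
\gamma(\nu)=\frac{\Gamma(1-\nu)}{\Gamma(\nu)},\qquad \al_0(\la)=\exp\int_a^b\frac{\nu(\mu)-\nu(\la)}{\mu-\la}\,\dd\mu,\qquad \beta(\la)=\sum_{\vs\in\{a,b\}}\frac{i\,\nu_\vs^2}{p'(\vs)(\la-\vs)},
\]
\begin{equation}\label{omega}
\omega_x=\gamma(\nu_a)\gamma(\nu_b)\,\frac{\al_0(a)^2}{\al_0(b)^2}\,\big(xLp'(a)\big)^{2\nu_a-1}\big(xLp'(b)\big)^{2\nu_b-1}\ee^{ix[p(b)-p(a)]} .
\end{equation}

\begin{theorem}\label{T3}
Let $F$ and $p$ be holomorphic near $J$, with $1+F\ne0$ on $J$, and suppose that neither $\nu_a$ nor $\nu_b$ is a non-zero integer. Fix $\eps,\delta>0$. For large $x$ such that $|1+\omega_x|\ge\delta$, one has $\det[I+V_0]\ne0$ and
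\[
\cR_x=\frac{\cC[\al]+\omega_x\,\cC\big[\frac{\la-a}{\la-b}\,\al\big]}{1+\omega_x}+\frac{\cC_1}x+O\big(x^{\kappa-2+\eps}\big),\qquad \cC_1=\frac{\dd}{\dd t}\,\cC\big[\al\,\ee^{t\beta}\big]\Big|_{t=0}.
\]
\end{theorem}

The condition on $\nu_a,\nu_b$ is automatic if $F(a)F(b)\neq0$. Since $\omega_x=O(x^{2\kappa-2})$, formula \eqref{IK} holds for $\kappa<1$ with the error $O(x^{-1}+x^{2\kappa-2})$. Neither exponent can be improved. Indeed, if $\al=1+\al_1/\la+\dots$ at infinity, the traces of $U_\pm$ give $\cC[\al]=1+2i\al_1/c+O(c^{-2})$ for large $c$, whence
\[
\cC_1=-\frac2c\sum_\vs\frac{\nu_\vs^2}{p'(\vs)}+O(c^{-2}),\qquad \cC\Big[\frac{\la-a}{\la-b}\,\al\Big]-\cC[\al]=\frac{2iL}c+O(c^{-2}).
\]
For a constant $F<-1$ one has $\kappa=1$, and $\omega_x$ runs around the unit circle. Thus $\cR_x$ has no limit when $c$ is large, and one cannot allow equality in \eqref{sect}.

Our last result gives the rate of decay in Theorem \ref{T1}(ii) in the gap probability case.

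\begin{theorem}\label{T4}
Let $F=-1$ on $J$ and $p\in C^1(J)$. Then, with $\zeta$ the Riemann zeta function,
\[
\ln\cR_x=-\frac{\zeta(3/2)}{\pi}\Big(\frac{2x}{c}\int_a^bp'(\la)\sqrt{(\la-a)(b-\la)}\,\dd\la\Big)^{1/2}\big(1+o(1)\big).
\]
\end{theorem}

We do not treat symbols with zeros that are not locally sectorial, the integer values excluded from Theorem \ref{T3}, or the lower order terms in Theorem \ref{T4}.

Several ideas are borrowed. The alternative in Theorem \ref{T1}(ii) is modelled on the Szeg\H o--Krein theorem \cite{De}; see \cite{DK} for other ratio asymptotics under weak hypotheses. Our stability argument is in the spirit of the finite section method for locally sectorial symbols \cite{BS}, and the passage from stability to determinants follows Widom \cite{Wi}. Proposition \ref{Pchi} is the factorisation of \cite{IK1}, and the local parametrices are of the type used in \cite{KKMST}. The competition of two branches in Theorem \ref{T3} is the Basor--Tracy phenomenon \cite{BT,DIK}, and $\omega_x$ is the oscillating term found for small $F$ in \cite{KKMST}.

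The paper is organised as follows. Section \ref{S2} sets up the variational problem and Section \ref{S3} solves it for large $x$. Section \ref{S4} contains the Riemann--Hilbert analysis for holomorphic data. The theorems are proved in Section \ref{S5}. The Appendix treats the confluent hypergeometric model problem.

\section{The initial variational problem}\label{S2}

\subsection{A few definitions}

$\bullet$ We write $\hat h(k)=\int\ee^{-ik\la}h(\la)\dd\la$ and $\ip hg=\int h\bar g$. The Fourier multipliers $1_{\pm k>0}$ and $\ee^{-t|k|}$ are denoted by $P_\pm$ and $D_t$, and $D=D_c$. We identify $h_\pm=P_\pm h$ with its holomorphic extension to the half-plane $\Cx_\pm$, so that $(D^{1/2}h_\pm)(\la)=h_\pm(\la\pm ic/2)$. For $\al$ and for matrix functions, the subscripts $\pm$ denote boundary values from $\Cx_\pm$. Standard facts on Hardy and Smirnov classes are taken from \cite{Ga}.

$\bullet$ We extend $p$ to $\R$, keeping its regularity and $p'>0$, so that $p(\la)=\la$ for large $|\la|$. Put $e=\ee^{ixp/2}$ and
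\[
\cE=eP_++\bar eP_-,\qquad S=I-\cE\cE^*=eP_-\bar e-\bar eP_-e,\qquad N=\cE^*\cE-I=P_-e^2P_++P_+\bar e^2P_- .
\]
The kernel of $P_-$ is $[2i\pi(\la-\mu-i0)]^{-1}$, and that of $DP_\pm$ is $\pm i[2\pi(\la-\mu\pm ic)]^{-1}$. Partial fractions therefore give, on $J\times J$,
\begin{equation}\label{split}
V_0=FS,\qquad V=F(S+\cE D\cE^*).
\end{equation}

$\bullet$ In case (A), let $X=\{h:\hat h\in L^2+L^\infty\}$ and $X'=\{g:\hat g\in L^1\cap L^2\}$, so that $L^1+L^2\subset X$ and $X'\subset L^2\cap L^\infty$. In case (B), let $X=X'=L^2(\R)$. In both cases $X$ is the dual of $X'$, and $C_c^\infty$ is dense in $X'$. The operators $P_\pm$ and $e^{\pm1}$ act on both spaces; in case (A) this is because $\hat e$ is a finite measure. The operator $D^{1/2}$ maps $X$ to $L^2$ and $L^2$ to $X'$.

$\bullet$ Let $\cH=L^2(\R,\dd\la/|w|)$. Its elements vanish where $w=0$, and integrals containing $w^{-1}$ are taken over $\{w\neq0\}$. By the Cauchy--Schwarz inequality, $\cH$ embeds continuously in $X$. Finally, we put
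\[
\cX_x=\{h\in X:\cE h\in\cH\},\qquad\|h\|_x=\|\cE h\|_\cH,\qquad \fm_x(h,g)=\int_\R w^{-1}\,\cE h\,\overline{\cE g}\,\dd\la-\ip{Nh}g .
\]

\subsection{A lemma on the phase}

\begin{lemma}\label{Lphase}
The operators $S$ and $N$ map $X$ boundedly to $X'$. As $x\to+\infty$, one has $\|N\|_{X\to X'}\to0$. Moreover, $P_-(e^2g)$ and $P_+(\bar e^2g)$ tend to zero in $X'$ for every $g\in C_c^\infty$.
\end{lemma}

\Proof \emph{Case (A).} A Hankel operator on a half-line, whose kernel is a measure $\phi(k+k')$, maps $L^2+L^\infty$ to $L^1\cap L^2$ with norm at most $C\int_0^\infty(1+t)\,\dd|\phi|(t)$. Indeed, it is a superposition of the reflections of the intervals $[0,t]$. Since $e^2-\ee^{ix\la}\in C_c^3$, this applies to $N$ and to $S=\bar e(P_+e^2P_--P_-e^2P_+)\bar e$.

For $P_-e^2P_+$ the kernel is $\phi(t)=\frac1{2\pi}\int\ee^{i(x+t)\Phi_s}\dd\la$, where $s=x/(x+t)$ and $\Phi_s=sp+(1-s)\la$. Two integrations by parts give
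\[
2\pi\phi(t)=\frac{x}{(x+t)^3}\int\ee^{i(x+t)\Phi_s}\,\big(p''/\Phi_s'^{\,3}\big)'\,\dd\la .
\]
Take $\Phi_s$ as the variable of integration. For $s\in[0,1]$ the amplitudes form a compact subset of $L^1$, so the last integral tends to zero uniformly in $t\ge0$ by the Riemann--Lebesgue lemma. Hence $\int_0^\infty(1+t)|\phi(t)|\dd t\to0$. In the same way $\widehat{e^2g}(-t)=O((x+t)^{-2})$. The remaining statements follow by conjugation.

\emph{Case (B).} Take a Schwartz function $j$ such that $\hat j=1$ on the range of $p'$ and $\operatorname{supp}\hat j\subset[\delta,\infty)$, with $\delta>0$. Since $p'$ is uniformly continuous,
\[
\int j(s)\,e^2(\la-s/x)\,\dd s=e^2(\la)\big[\hat j(p'(\la))+o(1)\big]=e^2(\la)+o(1)
\]
uniformly in $\la$. The left-hand side has its spectrum in $[\delta x,\infty)$, and the claims follow. \qed

The operator $\cE^*:\cH\to X$ is bounded uniformly in $x$, and $h=\cE^*\cE h-Nh$. Thus, for large $x$ and $h,g\in\cX_x$,
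\begin{equation}\label{apriori}
\|h\|_X\le C\|h\|_x,\qquad|\ip{Nh}g|\le o(1)\,\|h\|_x\|g\|_x .
\end{equation}
In particular the forms $\fm_x$ are uniformly bounded.

\subsection{The variational problem}

\begin{prop}\label{Pvar}
Suppose that $h=0$ is the only element of $\cX_x$ such that $\fm_x(h,\cdot)=0$. Then $\det[I+V_0]\ne0$, and for each $f\in X'$ there is a unique $h\in\cX_x$ with
\begin{equation}\label{var}
\fm_x(h,g)=\ip fg\qquad\text{for all }g\in\cX_x .
\end{equation}
Moreover $\cR_x=\det[I+A_x]$, where $A_x$ is the trace class operator on $L^2(\R)$ given by
\begin{equation}\label{A}
A_x\varphi=D^{1/2}(h-f),\qquad f=D^{1/2}\varphi .
\end{equation}
\end{prop}

\Proof The operator $SF$ is Hilbert--Schmidt on $L^2(J,|F|\dd\la)$, and $\det[I+V_0]\neq0$ if and only if $I+SF$ is injective. Suppose that $u+SFu=\cE f$ in this space. Put $y=Fu$, extend $u$ to $\R$ as $u=\cE f-Sy\in X'$, and let $h=f+\cE^*y$. Since $\cE\cE^*=I-S$ and $\cE^*S=-N\cE^*$, we get
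\[
\cE h=wu\in\cH,\qquad \cE^*u=f+Nh .
\]
Pairing the second identity with $g\in\cX_x$ gives \eqref{var}.

If $f=0$, then $h=0$ and so $P_+(\bar ey)=0$. The Fourier transform of $\bar ey$ is entire, hence $y=0$. Thus $I+SF$ is invertible, and \eqref{var} is solvable for every $f$. Finally, $\cE D\cE^*F$ is the product of the Hilbert--Schmidt operators $\cE D^{1/2}$ and $D^{1/2}\cE^*F$. By \eqref{split},
\[
\cR_x=\det\big[I+D^{1/2}\cE^*F(I+SF)^{-1}\cE D^{1/2}\big],
\]
and the operator added to $I$ here is \eqref{A}. \qed

\section{Asymptotic resolution of the variational problem}\label{S3}

\subsection{Auxiliary one-sided problems}

Under the hypotheses of Theorem \ref{T1}(i), the functions $\al^{\pm1}$ are outer in both half-planes, and
\[
w=\al_-/\al_+,\qquad|\al_-|^2=|w|\,\ee^{\tilde\theta},\qquad|\al_+|^{-2}=|w|\,\ee^{-\tilde\theta},
\]
where $\tilde\theta$ is the Hilbert transform of $\theta$. We may take $\theta_0$ smooth in \eqref{sect}. By Zygmund's theorem, the conjugate of a function of sup norm less than $\pi/2$ is exponentially integrable. Hence $\ee^{\pm\tilde\theta}$ is locally integrable, and it is bounded away from $J$. It follows that the functions
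\[
g_z(\la)=\frac{\overline{\al_\mp(\la)}^{\,\pm1}}{\la-\bar z},\qquad z\in\Cx_\pm,
\]
belong to $\cH$. They lie in the Smirnov class of $\Cx_\pm$, so $g_z=P_\pm g_z$. Thus $g_z\in\cX_x$, with a norm that does not depend on $x$.

\begin{lemma}\label{Lweak}
Let $x_n\to+\infty$ and $h^n\in\cX_{x_n}$, with $\|h^n\|_{x_n}$ bounded. Along a subsequence, $h^n$ converges weak-$*$ in $X$ to some $\eta$, and:
\begin{itemize}
\item if $\ln|w|\notin L^1(J)$, then $\eta=0$;
\item under the hypotheses of Theorem \ref{T1}{\rm(i)}, $\fm_{x_n}(h^n,g_z)\to\pm2i\pi\,\al(z)^{\pm1}\eta_\pm(z)$ for $z\in\Cx_\pm$.
\end{itemize}
\end{lemma}

\Proof The limit $\eta$ exists by \eqref{apriori}. The functions $\bar e\,\cE h^n=h^n_++\bar e^2h^n_-$ are bounded in $\cH$. By Lemma \ref{Lphase}, $\ip{\bar e^2h_-^n}g=\ip{h^n_-}{P_-e^2g}\to0$ for $g\in C_c^\infty$. Hence $\eta_+\in\cH$ and $\bar e\,\cE h^n\to\eta_+$ weakly in $\cH$. Likewise $e\,\cE h^n\to\eta_-$ weakly in $\cH$. In particular $\eta_\pm/(\la\pm i)\in H^1(\Cx_\pm)$.

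If $\ln|w|\notin L^1(J)$, then $\int_J\ln|w|=-\infty$. Since $\eta_\pm\in\cH$, this forces $\int_J\ln|\eta_\pm|=-\infty$, and so $\eta_\pm=0$.

In the second case, for $z\in\Cx_+$, the weak convergence and \eqref{apriori} give
\[
\fm_{x_n}(h^n,g_z)\to\int_\R\frac{\al_+(\la)\eta_+(\la)}{\la-z}\,\dd\la .
\]
The function $\al\eta_+/(\la+i)$ is of Smirnov class and integrable on $\R$, so it lies in $H^1$ and Cauchy's formula applies. The case $z\in\Cx_-$ is symmetric. \qed

When $\ln|w|\in L^1(J)$, we denote by $\Omega$ the outer function in $\Cx_+$ with $|\Omega|^2=\min(|w|,1)$ and $\Omega(\infty)=1$. It satisfies $1-\Omega\in L^2\cap L^\infty$.

\subsection{Stability}

\begin{prop}\label{Pstab}
Under the hypotheses of either part of Theorem \ref{T1}, there is a constant $C$ such that, for large $x$ and all $h\in\cX_x$,
\[
\|h\|_x\le C\sup\big\{|\fm_x(h,g)|:\ g\in\cX_x,\ \|g\|_x\le1\big\}.
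\]
\end{prop}

\Proof If $w\ge0$, then $\fm_x$ is Hermitian and $\fm_x(h,h)\ge\frac12\|h\|_x^2$ by \eqref{apriori}.

Now assume the hypotheses of part (i). If the claim fails, there are $x_n\to+\infty$ and $h^n$ of norm one for which the supremum tends to zero. By Lemma \ref{Lweak}, $h^n\to0$ weak-$*$ along a subsequence. In particular $h_\pm^n(z)\to0$ for each $z\in\Cx_\pm$.

Approximate $\ee^{-i\theta_0}$ uniformly on $\R$ by a rational function $r=1+\sum_jc_j/(\la-z_j)$ with distinct non-real poles. By \eqref{sect} we can arrange that $\Re(\ee^{-i\theta}\bar r)\ge\delta>0$. For $z_j\in\Cx_\pm$, choose $k^j=P_\pm k^j\in\cH$ equal to $1$ at $z_j$ and to $0$ at the other poles in $\Cx_\pm$. A rational multiple of $\Omega$, respectively $\bar\Omega$, will do, and $\|k^j\|_x$ does not depend on $x$.

Subtracting $\sum_jh^n_\pm(z_j)k^j$ changes $h^n$ by $o(1)$ in norm. We may therefore assume that $h^n_\pm$ vanishes at the poles of $r$ in $\Cx_\pm$. Then $P_\pm(rh^n)=rh_\pm^n$, so $\cE(rh^n)=r\,\cE h^n$ and $rh^n$ is bounded in $\cX_{x_n}$. But
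\[
\Re\,\fm_{x_n}(h^n,rh^n)=\int\Re(\ee^{-i\theta}\bar r)\,\frac{|\cE h^n|^2}{|w|}\,\dd\la+o(1)\ge\delta+o(1),
\]
which is a contradiction. \qed

Thus Proposition \ref{Pvar} applies for all large $x$.

\subsection{Convergence in trace norm}

\begin{prop}\label{Ptrace}
Under the hypotheses of Theorem \ref{T1}{\rm(i)}, $A_x\to K+K^T$ in trace norm. Here $K=P_+KP_+$ has the kernel
\begin{equation}\label{K}
K(\la,\mu)=\frac{\al(\mu-ic/2)/\al(\la+ic/2)-1}{2i\pi(\mu-\la-ic)},
\end{equation}
and $K^T=P_-K^TP_-$ is its transpose.
\end{prop}

\Proof \emph{Weak convergence.} Let $f=D^{1/2}\varphi$. The solution $h$ of \eqref{var} is bounded in $\cX_x$, by Proposition \ref{Pstab} and \eqref{apriori}. By Lemma \ref{Lweak}, every weak-$*$ limit point $\eta$ satisfies $\pm2i\pi\al(z)^{\pm1}\eta_\pm(z)=\ip{\varphi}{D^{1/2}g_z}$. That is,
\[
\eta_\pm(z)-f_\pm(z)=\pm\int_\R\frac{[\al(\mu\mp ic/2)/\al(z)]^{\pm1}-1}{\mu\mp ic/2-z}\,\varphi(\mu)\,\frac{\dd\mu}{2i\pi},
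\]
and this depends only on $\varphi_\pm$. Setting $z=\la\pm ic/2$ shows that $A_x\to K+K^T$ weakly.

\emph{A uniform bound.} Put
\[
m=(1+|w|)1_J+|1-\Omega|^2\in L^1(\R),\qquad[f]^2=\int m\,\big(|f_+|^2+|f_-|^2\big).
\]
We claim that, uniformly for large $x$,
\begin{equation}\label{HS}
|\ip{h-f}{f'}|\le C[f][f']\qquad\text{for all }f,f'\in X'.
\end{equation}
Let $\tilde f=\Omega f_++\bar\Omega f_-\in\cX_x\cap L^2$. For $g\in\cX_x$,
\[
\ip fg-\fm_x(\tilde f,g)=\int\Big[e\Big(1-\frac\Omega w\Big)f_++\bar e\Big(1-\frac{\bar\Omega}w\Big)f_-\Big]\overline{\cE g}\,\dd\la+\ip{N(\tilde f-f)}g .
\]
Both $|w||1-\Omega/w|^2$ and $|w||1-\bar\Omega/w|^2$ are at most $2m$, and $\|\tilde f-f\|_{L^2}\le[f]$. So the right-hand side is $O([f]\,\|g\|_x)$. By Proposition \ref{Pstab}, $k=h-\tilde f$ satisfies $\|k\|_x\le C[f]$. The same computation with $\bar w$ in place of $w$ gives
\[
\ip k{f'}-\fm_x(k,\tilde f')=O\big(\|k\|_x[f']\big)=O\big([f][f']\big).
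\]
Next, $\fm_x(k,\tilde f')=\ip f{\tilde f'}-\fm_x(\tilde f,\tilde f')$ and $\fm_x(\tilde f,\tilde f')=\ip{\tilde f}{\tilde f'}+\int_J(w^{-1}-1)\cE\tilde f\,\overline{\cE\tilde f'}$. Therefore
\[
\ip{h-f}{f'}=\big\{\ip k{f'}-\fm_x(k,\tilde f')\big\}-\ip{\tilde f-f}{\tilde f'-f'}-\int_J(w^{-1}-1)\,\cE\tilde f\,\overline{\cE\tilde f'}\,\dd\la .
\]
Since $|w^{-1}-1||\Omega|^2\le2$, this proves \eqref{HS}.

\emph{Conclusion.} The operator $Z\varphi=(\sqrt m\,P_+D^{1/2}\varphi,\sqrt m\,P_-D^{1/2}\varphi)$ is Hilbert--Schmidt, because $m$ and $\ee^{-c|k|}$ are integrable. By \eqref{HS}, $A_x=Z^*B_xZ$, where the $B_x$ are uniformly bounded operators on the closure of the range of $Z$. They converge weakly by the first step. Approximating $Z$ by operators of finite rank shows that $A_x$ converges in trace norm. \qed

\section{The Riemann--Hilbert analysis for holomorphic data}\label{S4}

In this section $F$ and $p$ are holomorphic near $J$. We write $\sg_3=\diag(1,-1)$, and $\sg_+,\sg_-$ for the matrix units in positions $12$ and $21$.

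\subsection{The initial Riemann--Hilbert problem}

Let $E=(e,e^{-1})^T$ and $\tilde E=(e^{-1},-e)^T$, so that $S(\la,\mu)=E(\la)^T\tilde E(\mu)/[2i\pi(\la-\mu)]$. We look for a $2\times2$ matrix $\chi$ such that:
\begin{itemize}
\item $\chi$ is holomorphic outside $J$, has at most logarithmic singularities at $a$ and $b$, and $\chi(\infty)=I$;
\item $\chi_+G=\chi_-$ on $(a,b)$, where $G=I-FE\tilde E^T=\begin{pmatrix}1-F&Fe^2\\-Fe^{-2}&1+F\end{pmatrix}$.
\end{itemize}
A solution is unique and has determinant one. If $\det[I+V_0]\neq0$, it exists and is given by a Cauchy integral of the resolvent, so it depends holomorphically on parameters in $F$ \cite{IIKS}.

Fix a thin closed neighbourhood of $J$ inside $\Gamma_J$. Let $\mathcal B$ be the Banach space of bounded holomorphic $2\times2$ matrix functions on its complement. For $Y\in\mathcal B$, let $\Delta[Y]$ be the Fredholm determinant on $L^2(\Gamma_J)\otimes\Cx^2$ of the kernel
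\begin{equation}\label{M}
\frac{\big[\adj Y(z)\;Y(z'+i\epsilon_kc)-I\big]_{jk}}{2i\pi(z-z'-i\epsilon_kc)},\qquad\epsilon_1=1,\quad\epsilon_2=-1,
\end{equation}
where $\adj$ is the adjugate. By Hadamard's inequality, $\Delta$ is entire on $\mathcal B$ and bounded on bounded sets. It is invariant under conjugation of $Y$ by constant diagonal matrices. We include a short proof of the following result of \cite{IK1}.

\begin{prop}\label{Pchi}
If $\chi$ exists, then $\det[I+V_0]\ne0$ and $\cR_x=\Delta[\chi]$.
\end{prop}

\Proof For $z\notin J$, put $u(\la)=\chi^{-1}(z)\chi_+(\la)E(\la)/(\la-z)$. The jump condition gives
\[
\frac{\chi^{-1}(z)\chi(\la)-I}{\la-z}=\int_J\frac{F(\mu)\,u(\mu)\tilde E(\mu)^T}{\mu-\la}\,\frac{\dd\mu}{2i\pi}.
\]
Applying both sides to $E(\la)$ yields $(I+SF)u=E/(\la-z)$. The entries of these right-hand sides span a dense subspace of $L^2(J)$, so $I+SF$ is invertible. Now
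\[
(\cE D\cE^*)(\la,\mu)=\sum_{k=1}^2\oint_{\Gamma_J}\frac{E_k(\la)}{z-\la}\cdot\frac{\tilde E_k(\mu)}{2i\pi(\mu-z-i\epsilon_kc)}\,\frac{\dd z}{2i\pi}.
\]
Insert this in $\cR_x=\det[I+F(I+SF)^{-1}\cE D\cE^*]$ and permute the factors cyclically. The first display evaluates the integral over $\mu$, and the result is the transpose of \eqref{M} with $Y=\chi$. \qed

\subsection{The parametrices}

From now on the hypotheses of Theorem \ref{T3} are in force. Let $H_I$ and $H_{II}$ be the preimages under $p$ of thin rectangles above and below $[p(a),p(b)]$. Set
\begin{equation}\label{lens}
M=I+\frac{Fe^{2}}{w}\,\sg_+\ \text{ in }H_I,\qquad M=I+\frac{Fe^{-2}}{w}\,\sg_-\ \text{ in }H_{II},\qquad M=I\ \text{ elsewhere}.
\end{equation}
Then $G=M_+w^{-\sg_3}M_-^{-1}$, so $\chi M\al^{\sg_3}$ has no jump on $J$.

Let $\mathcal D_a,\mathcal D_b$ be small fixed discs centred at $a,b$. Put
\[
\zeta_b=x[p(\la)-p(b)],\quad\zeta_a=x[p(a)-p(\la)],\qquad\Lambda_b=e(b)\,\zeta_b^{\nu(\la)}/\al,\quad\Lambda_a=e(a)\,\zeta_a^{-\nu(\la)}/\al .
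\]
Since $\al=\big(\frac{\la-b}{\la-a}\big)^{\nu(\la)}\al_0$, the function $\Lambda_\vs$ is holomorphic and zero-free in $\mathcal D_\vs$, and
\begin{equation}\label{Lam}
\Lambda_b(b)=\frac{e(b)\,(xLp'(b))^{\nu_b}}{\al_0(b)},\qquad\Lambda_a(a)=\frac{e(a)\,(xLp'(a))^{-\nu_a}}{\al_0(a)}.
\end{equation}
Let $\Psi$ be the matrix of Lemma \ref{LCHF} and $\sg_1=\sg_++\sg_-$. The matrices
\[
\mathcal P_b=\Lambda_b^{\sg_3}\,\Psi(\zeta_b;\nu(\la))\,e(b)^{-\sg_3},\qquad\mathcal P_a=\Lambda_a^{\sg_3}\,\sg_1\Psi(\zeta_a;\nu(\la))\sg_1\,e(a)^{-\sg_3}
\]
have the jump $G$ on $J\cap\mathcal D_\vs$ and at most logarithmic singularities at $\vs$.

Put $\tau=\frac12\Re(\nu_b-\nu_a)$ and $\tilde\Lambda_\vs=x^{-\tau}\Lambda_\vs$. Below, $\eps$ denotes an exponent that may change from line to line and is arbitrarily small if the discs are small enough. On their respective circles, $|\tilde\Lambda_b|^2$ and $|\tilde\Lambda_a|^{-2}$ lie between $x^{\kappa-\eps}$ and $x^{\kappa+\eps}$. By \eqref{asy}, on $\partial\mathcal D_\vs$,
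\begin{equation}\label{match}
x^{-\tau\sg_3}\,\mathcal P_\vs M\al^{\sg_3}\,x^{\tau\sg_3}=T_\vs+\Xi_\vs+O(x^{\kappa-2+\eps}),
\end{equation}
where
\begin{align*}
T_b&=I+\frac{i\gamma(\nu)\tilde\Lambda_b^2}{\zeta_b}\,\sg_+,&\Xi_b&=-\frac{i}{\zeta_b}\big(\nu^2\sg_3+\gamma(-\nu)\tilde\Lambda_b^{-2}\sg_-\big),\\
T_a&=I+\frac{i\gamma(\nu)\tilde\Lambda_a^{-2}}{\zeta_a}\,\sg_-,&\Xi_a&=\frac{i}{\zeta_a}\big(\nu^2\sg_3-\gamma(-\nu)\tilde\Lambda_a^{2}\sg_+\big).
\end{align*}
Here $T_\vs-I=O(x^{\kappa-1+\eps})$ and $\Xi_\vs=O(x^{-1+\eps})$. Write $s\sg_+$ and $t\sg_-$ for the residues of $T_b$ and $T_a$. By \eqref{Lam},
\begin{equation}\label{st}
s=\frac{i\gamma(\nu_b)\tilde\Lambda_b(b)^2}{xp'(b)},\qquad t=-\frac{i\gamma(\nu_a)\tilde\Lambda_a(a)^{-2}}{xp'(a)},\qquad s,t=O(x^{\kappa-1}),\qquad\frac{st}{L^2}=\omega_x .
\end{equation}

\subsection{The last transformation}

For $\mu\in[a,b)$ and $s,t\in\Cx$, put $\ell=b-\mu$ and $\omega=st/\ell^2$. If $\omega\neq-1$, define
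\begin{equation}\label{Pi0}
\Pi^0_{\mu,s,t}(\la)=I+\mathsf K\,\diag\Big(\frac1{\la-\mu},\frac1{\la-b}\Big),\qquad\mathsf K=\frac1{1+\omega}\begin{pmatrix}-\ell\omega&s\\t&\ell\omega\end{pmatrix}.
\end{equation}
This matrix has determinant one. The residue of its second column at $b$ is $s$ times the value of its first column there. The residue of its first column at $\mu$ is $t$ times the value of its second column there. Let $\Pi^0=\Pi^0_{a,s,t}$, with $s,t$ as in \eqref{st}. Then $H_\vs=\Pi^0T_\vs^{-1}$ is holomorphic and invertible in $\mathcal D_\vs$.

\begin{prop}\label{PQ}
For large $x$ such that $|1+\omega_x|\ge\delta$, the solution $\chi$ exists. Outside the discs, uniformly away from the circles and from the boundary of the lens $\overline{H_I\cup H_{II}}$,
\[
\Pi:=x^{-\tau\sg_3}\chi M\al^{\sg_3}x^{\tau\sg_3}=\big(I+Q_1+O(x^{\kappa-2+\eps})\big)\,\Pi^0 .
\]
Here $Q_1=O(1/x)$, and the diagonal part of $Q_1$ is $-\beta\sg_3/x$.
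\end{prop}

\Proof Put $Q=\Pi(\Pi^0)^{-1}$ outside the discs, and $Q=x^{-\tau\sg_3}\chi\mathcal P_\vs^{-1}x^{\tau\sg_3}H_\vs^{-1}$ in $\mathcal D_\vs$. The problem for $\chi$ is equivalent to a problem for $Q$, normalised to $I$ at infinity. Its jumps lie on the two circles and on the boundary of the lens outside the discs. The latter jumps are exponentially close to $I$. On $\partial\mathcal D_\vs$ we have $H_\vs-I=O(x^{\kappa-1+\eps})$, so \eqref{match} gives
\[
Q_{\rm in}^{-1}Q_{\rm out}=H_\vs\big(T_\vs+\Xi_\vs+O(x^{\kappa-2+\eps})\big)T_\vs^{-1}H_\vs^{-1}=I+\Xi_\vs+O(x^{\kappa-2+\eps}).
\]
This is a small norm problem on a fixed contour, and it is solved by a Neumann series \cite{DZ}. Outside the discs the first term of the series is $Q_1+O(x^{\kappa-2+\eps})$, where $Q_1$ is the sum of the polar parts of $\Xi_a$ and $\Xi_b$. The rest of the series is $O(x^{-2+\eps})$. \qed

\section{The asymptotic behaviour of the determinant}\label{S5}

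\subsection{Two determinant identities}

Let $\al$ be as in \eqref{C}. The determinants of $I+U_\pm$ do not change if one subtracts $1$ from the numerator of $U_\pm$. Indeed, $U_\pm$ is holomorphic inside $\Gamma_J$ in its second variable, and the subtracted kernel is so in both variables. Every cyclic integral that contains the latter therefore vanishes. In particular $\Delta[\al^{-\sg_3}]=\cC[\al]$. We put
\[
\cG(\Pi)=\Delta[\Pi\,\al^{-\sg_3}],\qquad\Pi\in\mathcal B .
\]

\begin{lemma}\label{Ldet}
The operator \eqref{K} satisfies $\det[I+K]=\det_{\Gamma_J}[I+U_-]=\det_{\Gamma_J}[I+U_+]$. Furthermore,
\begin{equation}\label{two}
\cG(\Pi^0_{\mu,s,t})=\frac{\cC[\al]+\omega\,\cC\big[\frac{\la-\mu}{\la-b}\,\al\big]}{1+\omega}.
\end{equation}
\end{lemma}

\Proof The kernel $K(\la,\mu)$ is holomorphic for $\la\notin J-ic/2$ and $\mu\notin J+ic/2$. Away from these cuts it is $O\big((1+|\la|)^{-1}(1+|\mu|)^{-1}\big)$. In the Fredholm series we may thus close every contour in the upper half-plane, onto $\Gamma_J+ic/2$. This gives the transpose of $U_-$, with $1$ subtracted from the numerator. Closing in the lower half-plane gives $U_+$ in the same way.

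For \eqref{two}, write $\Pi^0=\Pi^0_{\mu,s,t}$. Each entry of $\Pi^0(z)^{-1}\Pi^0(z')-I$ is bounded at infinity, has one simple pole in each variable, and vanishes at $z=z'$. Letting $z\to\infty$ fixes the constants, and we find
\[
\Pi^0(z)^{-1}\Pi^0(z')=I+(z-z')\,\diag\Big(\frac1{z-b},\frac1{z-\mu}\Big)\,\mathsf K\,\diag\Big(\frac1{z'-\mu},\frac1{z'-b}\Big).
\]
So the kernel \eqref{M} for $\Pi^0\al^{-\sg_3}$ differs from the one for $\al^{-\sg_3}$ by $\sum_{j,k}\mathsf K_{jk}\,u_j\otimes v_k$, where $u_j,v_k$ do not depend on $s,t$. Hence $\cG(\Pi^0)$ is a fixed linear combination of $1$, the entries of $\mathsf K$, and $\det\mathsf K=-\ell^2\omega/(1+\omega)$. In other words, $(1+\omega)\cG(\Pi^0)$ is affine in $s$, $t$ and $\omega$.

Invariance under diagonal conjugation removes the terms in $s$ and $t$. The constant term is found at $s=t=0$. The coefficient of $\omega$ is found by letting $s=t\to\infty$, when $\Pi^0\to\big(\frac{\la-\mu}{\la-b}\big)^{-\sg_3}$. \qed

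\subsection{Proof of Theorem \ref{T1}}

Part (i) follows from Propositions \ref{Pvar}, \ref{Pstab} and \ref{Ptrace} and Lemma \ref{Ldet}, since $\cR_x\to\det[I+K]^2=\cC[\al]$.

Let $w\ge0$, and write $A_x[w]$ to show the dependence on $w$. For large $x$ the form $\fm_x$ is positive definite, so $A_x[w]$ is self-adjoint and, with $f=D^{1/2}\varphi$,
\begin{equation}\label{max}
\ip{(A_x[w]+D)\varphi}\varphi=\ip hf=\max_{g\in\cX_x}\big\{2\Re\ip fg-\fm_x(g,g)\big\}\ge0 .
\end{equation}
Thus $I+A_x\ge I-D$. If $\ln w\in L^1(J)$, this inequality passes to the limit. Since $I-D$ is positive and injective, $\cC[\al]>0$.

Suppose now that $\ln w\notin L^1(J)$. The solutions of \eqref{var} are bounded in $\cX_x$, so Lemma \ref{Lweak} shows that $A_x[w]\to-D$ weakly. Replacing $w$ by $w^\sharp=\max(w,1)$ enlarges $\cX_x$ and decreases $\fm_x$. By \eqref{max}, $A_x[w^\sharp]-A_x[w]\ge0$. By Proposition \ref{Ptrace}, $A_x[w^\sharp]$ has a limit $A^\sharp$ in trace norm. Fatou's lemma in an orthonormal basis gives
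\[
\liminf_{x\to+\infty}\ \tr\big(A_x[w^\sharp]-A_x[w]\big)\ge\tr(A^\sharp+D)=+\infty .
\]
Hence $0\le\cR_x\le\exp\tr A_x[w]\to0$. \qed

\subsection{Proof of Theorem \ref{T3}}

Take the lens and the discs inside the neighbourhood that defines $\mathcal B$. By Propositions \ref{Pchi} and \ref{PQ}, $\det[I+V_0]\ne0$ and $\cR_x=\cG(\Pi)$. The derivatives of $\cG$ are bounded on bounded sets, and $\Pi^0-I=O(x^{\kappa-1})$. Therefore
\[
\cG(\Pi)=\cG(\Pi^0)+\cG'(I)[Q_1]+O(x^{\kappa-2+\eps}).
\]
The first term is given by \eqref{two} and \eqref{st}. By invariance under diagonal conjugation, $\cG'(I)$ vanishes on off-diagonal matrices. Since $\cG(\ee^{-t\beta\sg_3})=\cC[\al\ee^{t\beta}]$, the second term equals $\cC_1/x$. \qed

\subsection{Proof of Theorem \ref{T2}}

The sets
\[
\mathcal F_n=\big\{F\in C(J):\ |\det[I+V]|\le n\,|\det[I+V_0]|\ \text{ for all }x\ge n\big\}
\]
are closed. It is enough to show that no ball of the open set in the theorem lies in some $\mathcal F_n$. Suppose that one does.

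\emph{Choice of the centre.} After shrinking the ball, there is a branch $\nu$ on it with $0<|\kappa|<1$, $\tau\ne0$ and $\nu_a,\nu_b\notin\mathbb Z$. Conjugation of $F$ changes the sign of $\kappa$. The reflection $F(\la)\to F(-\la)$, $p(\la)\to-p(-\la)$ preserves the determinants and exchanges $\nu_a$ with $\nu_b$. So we may assume $0<\kappa<1$ and $\tau>0$. The hypothesis on $\theta$ then means that $\Re\nu_b>1/2$. Put
\[
d(\mu)=(b-\mu)^{-2}\Big(\cC\Big[\frac{\la-\mu}{\la-b}\,\al\Big]-\cC[\al]\Big),
\]
and let $\mu_0$ be the midpoint of $J$. Then $d(\mu_0)$ is an entire function of $\nu\in C(J)$. It does not vanish at $\nu=0$, since a residue calculation gives $\cC\big[\frac{\la-\mu}{\la-b}\big]=\big(\frac{ic}{b-\mu+ic}\big)^2$. Shrinking the ball once more, we may assume that its centre $F$ is a polynomial with $d(\mu_0)\ne0$. Let $\rho$ be its radius.

\emph{An upper bound on the first variation.} By Theorem \ref{T3}, $\det[I+V_0]\neq0$ at $F$ for large $x$. Let $\phi$ be a polynomial with $|\phi|\le1$ on $J$. The meromorphic function $\xi\mapsto\cR_x[F+\xi\phi]$ is bounded by $n$ for $|\xi|<\rho$, so its derivative at $0$ is at most $n/\rho$ in modulus. Differentiating the jump condition gives
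\[
\partial_\xi\chi(z)\,\chi^{-1}(z)=\int_J\frac{\phi(\mu)\,(\chi_+E\tilde E^T\chi_+^{-1})(\mu)}{\mu-z}\,\frac{\dd\mu}{2i\pi}.
\]
By Proposition \ref{Pchi}, the derivative is therefore $\int_J\phi\,q_x\,\dd\mu$, with $q_x$ continuous and independent of $\phi$. It follows that
\begin{equation}\label{L1}
\|q_x\|_{L^1(J)}\le n/\rho .
\end{equation}

\emph{A lower bound.} Let $\mu$ be close to $\mu_0$. Then $x^{-\tau\sg_3}\chi_+E=\Pi\,(x^{-\tau}e/\al_-,\ x^\tau\al_+/e)^T$ at $\mu$. Since $\tau>0$ and $\Pi$ is bounded,
\[
-2i\pi q_x(\mu)=x^{2\tau}\,\frac{\al_+(\mu)^2}{e(\mu)^2}\,\mathcal L(\Pi)+O(1),\qquad\mathcal L(\Pi)=\cG'(\Pi)\Big[z\mapsto\frac{\Pi(\mu)\,\sg_-\adj\Pi(\mu)}{z-\mu}\,\Pi(z)\Big].
\]
The quantity $\mathcal L$ is an entire function of the pair formed by $\Pi\in\mathcal B$ and the matrix $\Pi(\mu)$. It vanishes when $\Pi$ is lower triangular with unit diagonal, because $\cG$ is constant on such matrices. For $\Pi=\Pi^0_{\mu,s,0}=I+s\sg_+/(z-b)$, the function in square brackets equals $\partial_t\Pi^0_{\mu,s,t}|_{t=0}$. In that case \eqref{two} gives $\mathcal L(\Pi)=s\,d(\mu)$.

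As $0<\kappa<1$, Proposition \ref{PQ} shows that
\[
\Pi=I+\frac{s\,\sg_+}{z-b}+\frac{t\,\sg_-}{z-a}+o(x^{\kappa-1}),
\]
both in $\mathcal B$ and at $z=\mu$. Linearising $\mathcal L$ at $I$, we get $\mathcal L(\Pi)=s\,d(\mu)+o(x^{\kappa-1})$. Moreover $|s|$ is a positive multiple of $x^{\kappa-1}$, since $\nu_b\notin\mathbb Z$. So, on a fixed interval around $\mu_0$, $|q_x|$ is at least a positive multiple of $x^{2\tau+\kappa-1}=x^{2\Re\nu_b-1}$. This tends to infinity and contradicts \eqref{L1}. \qed

\subsection{Proof of Theorem \ref{T4}}

We use the setting (B). Here $\cX_x=\{h\in L^2:\cE h=0\text{ on }J\}$, and $\fm_x(h,g)=\ip hg$ on this space. Let $\mathsf P$ be the orthogonal projection onto $\cX_x^\perp$. Proposition \ref{Pvar} gives $A_x=-D^{1/2}\mathsf PD^{1/2}$, so that
\begin{equation}\label{series}
-\ln\cR_x=\sum_{n\ge1}\frac1n\,\tr\big(D^{1/2}\mathsf PD^{1/2}\big)^n .
\end{equation}

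\emph{An explicit description of $\cX_x$.} We use a function that plays the part of the $g$-function of \cite{DIZ}. With $R(\la)=\sqrt{(\la-a)(b-\la)}$, put
\[
\varrho(\la)=\frac{R(\la)}{2\pi}\int_J\frac{p(\la)-p(\mu)}{\la-\mu}\,\frac{\dd\mu}{R(\mu)}\ge0,\qquad\vartheta(z)=\exp\Big\{\frac{ix}\pi\int_J\frac{\varrho(\mu)}{\mu-z}\,\dd\mu\Big\},\quad z\in\Cx_+ .
\]
Adding a constant to $p$ does not change the kernels, so we may assume that $\int_Jp/R=0$. Then
\[
\frac1\pi\,\mathrm{p.v.}\!\int_J\frac{\varrho(\mu)}{\mu-\la}\,\dd\mu=-\frac{p(\la)}2\ \text{ a.e. on }J,\qquad\mathfrak a:=\frac1\pi\int_J\varrho=\frac1{2\pi}\int_Jp'R .
\]
These linear identities are classical for Chebyshev polynomials and extend to $C^1$ by density. Thus $\vartheta^{\pm1}$ is bounded, $|\vartheta|\le1$, $|\vartheta|=1$ on $\R\setminus J$, and $e\vartheta=\ee^{-x\varrho}$ on $J$.

Let $\Theta=\vartheta P_+-\bar\vartheta P_-$ and $\Sigma=P_+-P_-$. The operator $\Theta$ is invertible, and $\cE\Theta k=\ee^{-x\varrho}\,\Sigma k$ on $J$. Hence $\cX_x$ is the range of $\Theta\mathsf Q$, where $\mathsf Q$ is the orthogonal projection $I-\Sigma1_J\Sigma$. If $k=\mathsf Qk$, then $k_+=k_-=k/2$ on $J$, and so
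\[
\|\Theta k\|^2=\ip{(I-B)k}k,\qquad B=\tfrac12(1-\ee^{-2x\varrho})1_J,\qquad0\le B\le\tfrac12\,1_J .
\]
It follows that $I-\mathsf P=\Theta\mathsf Q(I-\mathsf QB\mathsf Q)^{-1}\mathsf Q\Theta^*=\Theta(\mathsf Q+B')\Theta^*$, with $0\le B'\le\mathsf Q1_J\mathsf Q$.

The kernel of $D_t^{1/2}\Theta P_\pm1_J$ has modulus at most $(2\pi|\la-\mu+it/2|)^{-1}$. The square of its Hilbert--Schmidt norm is therefore at most $L/(2\pi t)$. Since $\mathsf Q1_J=1_J-\Sigma1_J\Sigma1_J$, we obtain, in trace norm and uniformly in $x$,
\begin{equation}\label{approx}
\big\|D_t^{1/2}\mathsf PD_t^{1/2}-\mathsf A_t\big\|_1\le C/t,\qquad\mathsf A_t=D_t^{1/2}(I-\Theta\Theta^*)D_t^{1/2}.
\end{equation}
The operator $\mathsf A_t$ is a positive contraction. It is the direct sum of $\mathsf A_t^+=P_+\mathsf A_tP_+$ and of its complex conjugate, and
\begin{equation}\label{At}
\mathsf A_t^+(\la,\mu)=\frac i{2\pi}\,\frac{1-\vartheta(\la+it/2)\,\overline{\vartheta(\mu+it/2)}}{\la-\mu+it}.
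\end{equation}

\emph{Upper bound on \eqref{series}.} One has $-\ln|\vartheta(\la+it/2)|^2\le xt\mathfrak a/\mathrm{dist}(\la,J)^2$, and $\int_\R(1-\ee^{-A/\la^2})\dd\la=2\sqrt{\pi A}$. Hence
\[
\tr\mathsf A_t=\frac1{\pi t}\int_\R\big(1-|\vartheta(\la+it/2)|^2\big)\dd\la\le2\sqrt{\frac{x\mathfrak a}{\pi t}}+\frac L{\pi t}.
\]
By convexity, $\tr(\mathsf PD\mathsf P)^n\le\tr(\mathsf PD_{nc}\mathsf P)$. Using \eqref{approx} with $t=nc$ and summing over $n$ gives
\begin{equation}\label{upper}
-\ln\cR_x\le2\zeta(3/2)\sqrt{x\mathfrak a/(\pi c)}+C .
\end{equation}

\emph{Lower bound on \eqref{series}.} We use Berezin's coherent state argument \cite{Be}. Let $g\in C_c^\infty$ have $L^2$ norm one, and put $g_{\xi,k}(\la)=\ee^{ik\la}g(\la-\xi)$. Jensen's inequality gives
\[
\tr(\mathsf A_c^+)^n\ge\iint\ip{\mathsf A_c^+g_{\xi,k}}{g_{\xi,k}}^n\,\frac{\dd\xi\,\dd k}{2\pi}.
\]
Set $\xi=y\sqrt x$, with $y\neq0$. By \eqref{At} and the definition of $\vartheta$, locally uniformly in $u,v$,
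\[
\mathsf A_c^+(\xi+u,\xi+v)\to\frac i{2\pi}\,\frac{1-\ee^{i\mathfrak a(u-v+ic)/y^2}}{u-v+ic}.
\]
The limit is the kernel of the Fourier multiplier $\ee^{-ck}\,1_{0<k<\mathfrak a/y^2}$. We apply Fatou's lemma as $x\to+\infty$, and again as $|\hat g|^2/2\pi$ concentrates at the origin. This gives
\[
\liminf_{x\to+\infty}\frac{\tr(\mathsf A_c^+)^n}{\sqrt x}\ge\iint_{0<k<\mathfrak a/y^2}\ee^{-nck}\,\frac{\dd y\,\dd k}{2\pi}=\sqrt{\frac{\mathfrak a}{\pi nc}} .
\]
By \eqref{approx}, the $n$-th trace in \eqref{series} equals $2\tr(\mathsf A_c^+)^n+O(n)$. All terms of \eqref{series} are non-negative, so
\[
\liminf_{x\to+\infty}\ \frac{-\ln\cR_x}{\sqrt x}\ge2\zeta(3/2)\sqrt{\mathfrak a/(\pi c)} .
\]
Together with \eqref{upper} and the value of $\mathfrak a$, this proves the theorem. \qed

\appendix
\section{Some properties of confluent hypergeometric functions}

Let $\mathsf M(q,z)$ and $\mathsf U(q,z)$ be the Kummer and Tricomi functions with parameters $(q,1)$. Both are entire in $q$. We use the following facts \cite[\S\S13.2, 13.7]{DLMF}. The function $\Gamma(q)\mathsf U(q,z)+\mathsf M(q,z)\ln z$ is entire in $z$, one has $\mathsf M(1-q,-z)=\ee^{-z}\mathsf M(q,z)$, and
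\begin{gather}
\Gamma(q)\,\mathsf U(q,z)-\Gamma(1-q)\,\ee^z\,\mathsf U(1-q,\ee^{i\pi}z)=\frac{\pi\ee^{i\pi q}}{\sin\pi q}\,\mathsf M(q,z),\label{conn}\\
\mathsf U(q,z)=z^{-q}\big(1-q^2/z+O(z^{-2})\big),\qquad z\to\infty,\quad|\arg z|\le\pi,\label{Uas}
\end{gather}
the latter locally uniformly in $q$. For $|\arg\zeta|<\pi$, with $\pm i\zeta=\ee^{\pm i\pi/2}\zeta$, put
\[
\Psi(\zeta;\nu)=\ee^{-i\pi\nu/2}\begin{pmatrix}\mathsf U(\nu,-i\zeta)&-\gamma(\nu)\,\mathsf U(1-\nu,i\zeta)\\-\gamma(-\nu)\,\mathsf U(1+\nu,-i\zeta)&\mathsf U(-\nu,i\zeta)\end{pmatrix}.
\]
This matrix is holomorphic in $\nu\notin\mathbb Z\setminus\{0\}$ and is $O(\ln\zeta)$ at the origin. In the next lemma, $E$, $\tilde E$, $G$ and $M$ are formed with $e=\ee^{i\zeta/2}$ and the constant $w=1+F=\ee^{-2i\pi\nu}$. The regions $H_I$ and $H_{II}$ in \eqref{lens} are replaced by the sectors $\pi/2<\pm\arg\zeta<\pi$.

\begin{lemma}\label{LCHF}
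One has $\Psi_+G=\Psi_-$ on the negative half-line, and $\det\Psi=1$. As $\zeta\to\infty$, uniformly in $\arg\zeta$ and locally uniformly in $\nu$,
\begin{equation}\label{asy}
\Psi M\,\zeta^{\nu\sg_3}=I+\frac i\zeta\begin{pmatrix}-\nu^2&\gamma(\nu)\\-\gamma(-\nu)&\nu^2\end{pmatrix}+O(\zeta^{-2}).
\end{equation}
\end{lemma}

\Proof For the jump we may assume $\nu\notin\mathbb Z$, by continuity. The rows of $\Psi$ are multiples of
\[
\mathbf r=\big(\Gamma(q)\,\mathsf U(q,-i\zeta),\ -\Gamma(1-q)\,\mathsf U(1-q,i\zeta)\big),\qquad q=\nu,\ \nu+1 .
\]
The logarithmic terms give $\mathbf r_+-\mathbf r_-=-2i\pi\,e\,\mathsf M(q,-i\zeta)\tilde E^T$. By \eqref{conn}, $F\,\mathbf rE=-2i\pi\,e\,\mathsf M(q,-i\zeta)$. Hence $\mathbf r_+G=\mathbf r_-$.

For $|\arg\zeta|\le\pi/2$, the expansion \eqref{asy} follows from \eqref{Uas}. The jump relation reads $\Psi_+M_+w^{-\sg_3}=\Psi_-M_-$. So, in the upper sector, the second column of $\Psi M$ is $w^{-1}$ times the second column of $\Psi$ continued to $\ee^{-2i\pi}\zeta$. In the lower sector, its first column is $w^{-1}$ times the first column of $\Psi$ continued to $\ee^{2i\pi}\zeta$. The other column is unchanged in each case. All arguments stay in the range of \eqref{Uas}, which gives \eqref{asy} again. Finally, $\det\Psi=1$ by Liouville's theorem. \qed

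\end{document}
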